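\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\F}{\mathbf{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\title[Alternating quotients of tame Kazhdan groups]{Kazhdan groups of tame
automorphisms and their alternating quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caprace and Kassabov that certain groups
of tame automorphisms of $\F_p[x_1,\dots,x_n]$ have property (T) and map onto
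infinitely many alternating groups. The main observation is that, in the relevant
finite actions, each coordinate hyperplane is permuted transitively by a subgroup
that fixes all other points. This yields double transitivity and elements of small
support, and a commutator argument of Bochert then produces a $3$-cycle. Neither
higher transitivity nor the classification of finite simple groups is used. We
obtain the alternating quotients, with explicit degrees, for every prime $p$ larger
than the degrees of the generators.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first groups known to combine Kazhdan's property (T) with infinitely many
alternating quotients were automorphism groups of free groups. The quotients were
found by R.~Gilman~\cite{Gilman}, and property (T) was proved with computer
assistance in~\cite{KNO,KKN}. P.-E.~Caprace and M.~Kassabov~\cite{CK} then
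discovered a more elementary family of examples, consisting of automorphisms of
polynomial rings. The purpose of this paper is to give a short proof of their theorem.

\subsection{The groups and their alternating quotients}

Throughout, $p$ is a prime, $n\geq 3$, and $\mathbf e=(e_1,\dots,e_n)$ is a tuple
of positive integers, whose indices are read modulo~$n$. If
$f\in\F_p[x_1,\dots,x_n]$ does not involve $x_i$, the \textbf{transvection}
$T_i(f)$ is the automorphism of $\F_p[x_1,\dots,x_n]$ that sends $x_i$ to $x_i+f$
and fixes the other indeterminates. We put
$$
\tau_i=T_i(x_{i+1}^{e_i}),\qquad
G=G_{\F_p,\mathbf e}=\langle\tau_1,\dots,\tau_n\rangle,\qquad
E=e_1\cdots e_n .
$$
Each $\tau_i$ has order $p$. The main result of~\cite{CK} has two parts. The first
is~\cite[Theorem~1.1]{CK}.

\begin{thm}\label{thm:T}
If $p>4\max_i e_i$, then $G$ has property (T).
\end{thm}

The second part, \cite[Theorem~1.2]{CK}, says that $G$ has infinitely many
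alternating quotients if $E\geq2$ and $p\geq 3E-2$. Since $3E-2>\max_i e_i$ when
$E\geq 2$, it is contained in the following statement.

\begin{thm}\label{thm:Alt}
Assume that $E\geq2$ and $p>\max_i e_i$, and set $m=\gcd(E-1,p-1)$. Let $\ell$ be
an odd prime such that
\begin{equation}\label{eq:ell}
\gcd\Big(E-1,\ \frac{p^\ell-1}{p-1}\Big)=1 .
\end{equation}
Then $G$ maps onto $\Alt\big(\frac{p^{n\ell}-p^n}{\ell m}\big)$. Every prime
$\ell\geq E$ satisfies~\eqref{eq:ell}, so $G$ maps onto $\Alt(d)$ for infinitely
many~$d$.
\end{thm}

In particular, every group in Theorem~\ref{thm:T} with $E\geq2$ has infinitely many
alternating quotients. For $\mathbf e=(2,\dots,2)$, both properties hold for all
$p\geq11$ and all $n\geq 3$, whereas the hypothesis of~\cite[Theorem~1.2]{CK} reads
$p\geq3\cdot2^n-2$. We also recover~\cite[Corollary~1.3]{CK}, without the
respective restrictions $p\geq5$ and $p\geq23$.

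\begin{coro}\label{cor:explicit}
Let $p$ and $\ell$ be odd primes.
\begin{enumerate}[label=(\roman*)]
\item The group $G_{\F_p,(1,\dots,1,2)}$ maps onto
$\Alt\big(\frac{p^{n\ell}-p^n}{\ell}\big)$.
\item Let $\sigma$ be the automorphism of $\F_p[x_1,x_2,x_3]$ given by
$x_i\mapsto x_{i+1}$. If $p\not\equiv1\pmod 7$ and $\ell\geq5$, then
$\langle\sigma\rangle\ltimes G_{\F_p,(2,2,2)}$ maps onto
$\Alt\big(\frac{p^{3\ell}-p^3}{\ell}\big)$.
\end{enumerate}
\end{coro}

\subsection{Comparison with earlier proofs}

As in~\cite{CK}, the quotients come from the action of $G$ on $k^n$, where $k$ is a
finite field, taken modulo Galois automorphisms and roots of unity. (For the full
tame group, the action on Galois orbits had been studied by S.~Maubach and
A.~Rauf~\cite{MR}.) Caprace and Kassabov classify the orbits of $G$, and prove high
transitivity by an induction that repeatedly enlarges the subfield generated by a
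power of a coordinate. They conclude with the classification of finite simple
groups, or alternatively with theorems of Babai or Pyber. L.~Bartholdi and
Kassabov~\cite{BK} later gave a shorter high transitivity argument for related
groups, and conclude in the same way. Their groups contain all elementary linear
transformations, and their algebras have no proper non-zero subalgebra, so their
result does not cover the action of $G$ on $k^n$.

We take $k$ of prime degree, and use that the image of a hyperplane $\{v_j=a\}$
with $a\notin\F_p$ is a \textbf{Jordan set}: the elements of $G$ that fix its
complement pointwise act transitively on it (Lemma~\ref{lem:Jordan}). The
stabilizer of a point is therefore transitive on every such hyperplane that misses
the point, and double transitivity follows in a few lines. The same lemma supplies
elements of small support, so an argument of A.~Bochert~\cite{Bochert}, which we
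include, finishes the proof. This replaces the orbit classification, the subfield
enlargement, the induction on the degree of transitivity, and the recognition of
highly transitive groups.

The other two ingredients are shortened forms of known arguments. The transvections
of Section~\ref{sec:transvections}, and the idea of obtaining them by substitution
around the cycle of variables, are from~\cite[\S6]{CK}. Section~\ref{sec:T} follows
the method of angles of~\cite{DJ,EJ,K}, with the Vandermonde count
of~\cite[\S3]{CK}. In place of the general criterion of~\cite{K}, we square a
Laplacian, as in~\cite{O}, using an inequality for two projections that appears
in~\cite[\S6]{FNW}. We do not reprove the further results of~\cite{CK} on other base
rings, on expanders with varying $p$, or on arbitrary extensions of $\F_p$.

Beyond basic algebra and the spectral theorem, the only result used without proof
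is Jordan's lemma that a finite primitive permutation group containing a $3$-cycle
contains the alternating group~\cite[Theorem~3.3A]{DM}.

\section{Preliminaries}

\subsection{Conjugates of a transvection}

We have $T_i(f)T_i(f')=T_i(f+f')$. If $i\neq j$ and $g$ involves neither $x_i$ nor
$x_j$, then evaluation on the indeterminates gives
\begin{equation}\label{eq:conj}
T_j(g)\,T_i(f)\,T_j(g)^{-1}=T_i\big(f|_{x_j\mapsto x_j+g}\big).
\end{equation}
In particular $\tau_i$ and $\tau_j$ commute unless $j=i\pm1$. The next lemma is
used in the proofs of both theorems.

\begin{lem}\label{lem:Vandermonde}
Let $i\neq j$, let $0\leq c<p$, and let $u,g$ be polynomials involving neither
$x_i$ nor $x_j$. The elements
$$
a_r=T_j(g)^r\,T_i(ux_j^c)\,T_j(g)^{-r}\qquad(r\in\F_p)
$$
commute pairwise. Those indexed by any $c+1$ distinct values of $r$ generate the
group $\langle T_i(ux_j^{c-s}g^s)\mid 0\leq s\leq c\rangle$.
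\end{lem}

\begin{proof}
By~\eqref{eq:conj} we have $a_r=T_i(f_r)$, where
$$
f_r=u(x_j+rg)^c=\sum_{s=0}^c r^s\binom cs\,ux_j^{c-s}g^s .
$$
The binomial coefficients are non-zero in $\F_p$, and the Vandermonde matrix
$(r^s)$ of $c+1$ distinct values of $r$ is invertible. Hence the corresponding
$f_r$ have the same $\F_p$-span as the polynomials $ux_j^{c-s}g^s$.
\end{proof}

\subsection{Permutations with small support}

The following is a theorem of Bochert~\cite{Bochert}, stated with a weaker constant
to shorten the proof. See~\cite{Schomburg} for a modern account of his results.

\begin{lem}\label{lem:Bochert}
Let $K$ be a $2$-transitive group of permutations of a finite set $\Omega$. If some
non-trivial element of $K$ moves at most $|\Omega|/7$ points, then
$K\geq\Alt(\Omega)$.
\end{lem}

\begin{proof}
Choose $g\in K\setminus\{1\}$ whose support $S$ has the least possible size $s$.
Let $\alpha\in S$ and $\beta=g\alpha$. If $u$ is uniformly distributed in the
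stabilizer $K_\alpha$, then each point other than $\alpha$ lies in $uS$ with
probability $\frac{s-1}{|\Omega|-1}\leq\frac17$. The event $\beta\notin uS$ thus
has probability at least $\frac67$, and conditionally on it, each point other than
$\alpha$ lies in $uS$ with probability at most $\frac16$. So there is
$u\in K_\alpha$ such that $\beta\notin uS$ and such that $I=S\cap uS$ satisfies
\begin{equation}\label{eq:I}
|I|<1+s/6 .
\end{equation}
The element $h=ugu^{-1}$ has support $uS$, so it moves $\alpha$ and fixes $\beta$.
Hence $hg\alpha=\beta\neq gh\alpha$, and $z=ghg^{-1}h^{-1}$ is non-trivial.

We check that $z$ fixes every point $x\notin I\cup gI\cup hI$, that is,
$g^{-1}h^{-1}x=h^{-1}g^{-1}x$. One of $g,h$ fixes $x$, and by symmetry we may
suppose that $h$ does. The point $g^{-1}x$ equals $x$ or lies in $S\setminus I$, so
$h$ fixes it too, as required.

By minimality, $s\leq3|I|$. Now~\eqref{eq:I} forces $|I|=1$. Thus $z$ is a
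non-trivial even permutation moving at most three points, so it is a $3$-cycle.
Jordan's lemma completes the proof.
\end{proof}

\section{Establishing property (T)}\label{sec:T}

Assume that $p>\max_ie_i$, and put $\varepsilon_i=\sqrt{e_i/p}$. Let $G$ act
unitarily on a Hilbert space $V$. The operator $P_i=\frac1p\sum_{r\in\F_p}\tau_i^r$
is the orthogonal projection onto the $\tau_i$-fixed vectors. Set $Q_i=1-P_i$.

\begin{lem}\label{lem:pair}
We have $Q_iQ_{i+1}+Q_{i+1}Q_i\geq-\varepsilon_i(Q_i+Q_{i+1})$.
\end{lem}

\begin{proof}
With $D=Q_i+Q_{i+1}$, the assertion reads $D^2\geq(1-\varepsilon_i)D$. Let $V_0$ be
the space of vectors fixed by all the elements
$a_r=\tau_{i+1}^r\tau_i\tau_{i+1}^{-r}$. Both $V_0$ and $V_0^\perp$ are invariant
under $\tau_i$ and $\tau_{i+1}$. On $V_0$ the operator $D=Q_{i+1}$ is a projection,
and the inequality holds. From now on we work in $V_0^\perp$.

Let $\Pi_r$ be the orthogonal projection onto the $a_r$-fixed vectors. Since
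$n\geq3$, Lemma~\ref{lem:Vandermonde} applies with $j=i+1$, $c=e_i$, $u=1$ and
$g=x_{i+2}^{e_{i+1}}$. It shows that the $\Pi_r$ commute, and that a product of
$e_i+1$ of them with distinct indices vanishes. Therefore $\sum_r\Pi_r\leq e_i$. If
$w$ is fixed by $\tau_{i+1}$, then $\|\Pi_rw\|=\|P_iw\|$ for every $r$, so that
$p\|P_iw\|^2\leq e_i\|w\|^2$. Taking $w=P_{i+1}v$, we get
$$
|\langle P_iv,P_{i+1}v\rangle|=|\langle P_iv,P_iw\rangle|
\leq\varepsilon_i\|P_iv\|\,\|P_{i+1}v\|
$$
for every $v$. Hence $B=P_i+P_{i+1}$ satisfies
$$
\|Bv\|^2\leq(1+\varepsilon_i)\big(\|P_iv\|^2+\|P_{i+1}v\|^2\big)
=(1+\varepsilon_i)\langle Bv,v\rangle .
$$
It follows that $\|B\|\leq1+\varepsilon_i$. Thus $D=2-B\geq1-\varepsilon_i>0$, which
implies the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
By hypothesis $M=\max_i(\varepsilon_i+\varepsilon_{i+1})<1$. Let
$\Delta=\sum_iQ_i$. If $j\neq i\pm1$, the projections $Q_i$ and $Q_j$ commute, so
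$Q_iQ_j\geq0$. Expanding the square and using Lemma~\ref{lem:pair}, we obtain
$$
\Delta^2\geq\Delta-\sum_i\varepsilon_i(Q_i+Q_{i+1})\geq(1-M)\Delta .
$$
Suppose that $V$ has no non-zero invariant vector. Then the positive operator
$\Delta$ is injective, and the spectral theorem gives $\Delta\geq1-M$. Every unit
vector $v$ therefore satisfies
$$
\sum_{i=1}^n\sum_{r=1}^{p-1}\|\tau_i^rv-v\|^2=2p\,\langle\Delta v,v\rangle
\geq2p(1-M).
$$
So $V$ does not have almost invariant vectors, and $G$ has property (T).
\end{proof}

The last inequality bounds the Kazhdan constant of $\bigcup_i\langle\tau_i\rangle$
from below by $\sqrt{\frac{2p(1-M)}{(p-1)n}}$. This is the bound
of~\cite[Theorem~5.1]{CK} for the ring $\F_p$.

\section{Producing transvections of large degree}\label{sec:transvections}

From now on we assume that $E\geq2$ and $p>\max_ie_i$; in particular $p$ is odd.
Put $N=E-1$. For $i\neq j$, let $t_{i,j}=e_ie_{i+1}\cdots e_{j-1}$, where the
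indices run cyclically from $i$ to $j-1$.

\begin{prop}\label{prop:transvections}
For all $i\neq j$ and all $F\in\F_p[y]$, the transvection
$T_i\big(x_j^{t_{i,j}}F(x_j^N)\big)$ belongs to $G$.
\end{prop}

\begin{proof}
Let $W_i$ be the $\F_p$-space of polynomials $f$, not involving $x_i$, such that
$T_i(f)\in G$. It contains $x_{i+1}^{e_i}$. Lemma~\ref{lem:Vandermonde} gives a
substitution rule:
\begin{quote}
Let $i\neq j$, let $ux_j^c\in W_i$ with $c<p$, and let $g\in W_j$, where $u$ and $g$
involve neither $x_i$ nor $x_j$. Replacing any number of the $c$ factors $x_j$ by
$g$ gives an element of $W_i$.
\end{quote}
Write $x=x_n$ and $t_i=t_{i,n}$. By linearity and cyclic relabelling, it suffices
to prove that $x^{t_i+sN}\in W_i$ for $1\leq i\leq n-1$ and $s\geq0$. We use
induction on $s$ and, for fixed $s$, descending induction on $i$. The case $s=0$,
$i=n-1$ is given by $\tau_{n-1}$.

If $i<n-1$, start from $x_{i+1}^{e_i}\in W_i$. Replace one factor $x_{i+1}$ by
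$x^{t_{i+1}+sN}$, and then the remaining ones by $x^{t_{i+1}}$. The result is
$x^{t_i+sN}$.

If $i=n-1$ and $s\geq1$, start from $x^{e_{n-1}}\in W_{n-1}$. As $n\geq3$, we may
replace one factor $x$ by $x_1^{e_n}\in W_n$, which gives
$x^{e_{n-1}-1}x_1^{e_n}$. Now replace one factor $x_1$ by $x^{t_1+(s-1)N}$, and then
the remaining ones by $x^{t_1}$. Since $e_nt_1=E$, the result is the power of $x$
with exponent $e_{n-1}-1+E+(s-1)N=t_{n-1}+sN$.
\end{proof}

\section{Producing alternating quotients}

\subsection{The action}

Let $\ell$ be an odd prime and let $k$ be the field of order $q=p^\ell$. Its only
proper subfield is $\F_p$. Condition~\eqref{eq:ell} says that the $N$-th power map
of $k^\times/\F_p^\times$ is injective, or equivalently that
\begin{equation}\label{eq:generates}
\F_p[a^N]=k\qquad\text{for all }a\in k\setminus\F_p .
\end{equation}
It holds if $\ell\geq E$, because an element $a$ with $a^N\in\F_p$ then has degree
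at most $N<\ell$ over $\F_p$. We assume~\eqref{eq:generates} from now on.

The group $\mu=\{\zeta\in k\mid\zeta^N=1\}$ lies in $\F_p$
by~\eqref{eq:generates}, so it has order $m$. Put $\Gamma=\mu\times\Gal(k/\F_p)$.
For $a\in k\setminus\F_p$ and $(\zeta,\varphi)\in\Gamma$, we have
\begin{equation}\label{eq:free}
\zeta\varphi(a)=a\quad\Longrightarrow\quad(\zeta,\varphi)=(1,1),
\end{equation}
since such a $\varphi$ fixes the generator $a^N$ of $k$.

The group $G$ acts on $k^n=\Hom(\F_p[x_1,\dots,x_n],k)$ by $gv=v\circ g^{-1}$. Thus
$T_i(f)$ subtracts $f(v)$ from the $i$-th coordinate of $v$. We let $\Gamma$ act on
$k^n$ by
$$
(\zeta,\varphi)v=\big(\zeta^{w_1}\varphi(v_1),\dots,\zeta^{w_n}\varphi(v_n)\big),
\qquad\text{where } w_i=e_i\cdots e_n\quad(1\leq i\leq n).
$$
This action commutes with each $\tau_i$, because $w_i=e_iw_{i+1}$ for $i<n$ and
$w_n\equiv e_nw_1\pmod N$. Hence $G$ acts on the set of $\Gamma$-orbits
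$$
\Omega=(k^n\setminus\F_p^n)/\Gamma .
$$
We write $[v]$ for the $\Gamma$-orbit of $v$. As $w_i$ divides $E=N+1$, the map
$\zeta\mapsto\zeta^{w_i}$ is an automorphism of $\mu$. So by~\eqref{eq:free}, a
non-trivial element of $\Gamma$ changes every coordinate that lies outside $\F_p$.
In particular
$$
|\Omega|=\frac{q^n-p^n}{\ell m}.
$$

\subsection{Hyperplanes as Jordan sets}

For $a\in k\setminus\F_p$, let $H_j(a)$ be the image of $\{v\in k^n\mid v_j=a\}$ in
$\Omega$. We call it a \textbf{hyperplane} of \textbf{direction} $j$. By the
previous paragraph it has $q^{n-1}$ points, and
$$
[v]\in H_j(a)
\iff v_j=\zeta\varphi(a)\text{ for some }(\zeta,\varphi)\in\Gamma .
$$
By the definition of $\mu$, this happens exactly when $v_j^N$ is a Galois conjugate
of $a^N$. The hyperplanes cover $\Omega$, and any two of different directions meet.

\begin{lem}\label{lem:Jordan}
For every hyperplane $H$, the subgroup of $G$ that fixes $\Omega\setminus H$
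pointwise is transitive on $H$.
\end{lem}

\begin{proof}
Write $H=H_j(a)$, and let $i\neq j$ and $b\in k$. Consider the polynomial
$\prod(y-z)$, where $z$ runs over the elements of $k$ that are not conjugate to
$a^N$. It lies in $\F_p[y]$ and does not vanish at $a^N$. By~\eqref{eq:generates},
it has a multiple $F\in\F_p[y]$ with $a^{t_{i,j}}F(a^N)=-b$. The transvection
$T_i\big(x_j^{t_{i,j}}F(x_j^N)\big)$ belongs to $G$ by
Proposition~\ref{prop:transvections}. It fixes $\Omega\setminus H$ pointwise, and on
$\{v\mid v_j=a\}$ it adds $b$ to the $i$-th coordinate. As $i$ and $b$ vary, these
maps generate all translations of $\{v\mid v_j=a\}$.
\end{proof}

\subsection{Double transitivity}

\begin{prop}\label{prop:2-transitive}
The action of $G$ on $\Omega$ is $2$-transitive.
\end{prop}

\begin{proof}
At most $p^2<q$ elements $a\in k$ satisfy $a^p-a\in\F_p$. Choose $a$ such that
$b=a^p-a\notin\F_p$. Then $a\notin\F_p$, and the only hyperplane through the point
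$\omega=[(a,0,\dots,0)]$ is $H_1(a)$. Let $U$ be the union of all the other
hyperplanes.

\begin{step}
The group $G$ is transitive on $\Omega$, and $U$ lies in one orbit of the
stabilizer $G_\omega$.
\end{step}

By Lemma~\ref{lem:Jordan}, each hyperplane lies in a $G$-orbit, and each hyperplane
that misses $\omega$ lies in a $G_\omega$-orbit. The hyperplanes $H_2(a)$ and
$H_3(a)$ miss $\omega$ and meet each other, and every hyperplane meets one of them.
Both claims follow.

\begin{step}
Every point $\omega'\neq\omega$ outside $U$ is sent into $U$ by an element of
$G_\omega$.
\end{step}

The only hyperplane through $\omega'$ is $H_1(a)$. Hence
$\omega'=[(a,c_2,\dots,c_n)]$, where all the $c_i$ lie in $\F_p$ and some $c_j$ is
non-zero. The element $T_1(-x_j^{t_{1,j}})$ of $G$ fixes $\omega$ and sends
$\omega'$ into $H_1(a+c)$, where $c=c_j^{t_{1,j}}\in\F_p^\times$. It remains to see
that $H_1(a+c)\neq H_1(a)$. Otherwise $a+c=\zeta\varphi(a)$ for some
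$(\zeta,\varphi)\in\Gamma$. Applying the $\F_p$-linear map $z\mapsto z^p-z$ gives
$b=\zeta\varphi(b)$. By~\eqref{eq:free} we get $(\zeta,\varphi)=(1,1)$, so $c=0$, a
contradiction.

\medskip
The two steps show that $G$ is transitive on $\Omega$ and that $G_\omega$ is
transitive on $\Omega\setminus\{\omega\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Alt}]
Let $K$ be the image of $G$ in $\Sym(\Omega)$. It is $2$-transitive by
Proposition~\ref{prop:2-transitive}. By Lemma~\ref{lem:Jordan}, it has a
non-trivial element that moves at most $q^{n-1}$ points. Moreover
$$
\frac{|\Omega|}{q^{n-1}}\geq\frac{p^\ell-p}{\ell m}\geq\frac{p^3-p}{3m}\geq8 .
$$
For $p\geq5$, the last inequality follows from $m\leq p-1$. For $p=3$, all the
$e_i$ are at most $2$, so $E$ is even and $m=1$. Lemma~\ref{lem:Bochert} now gives
$K\geq\Alt(\Omega)$. Equality holds because the generators $\tau_i$ have odd order.
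\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Part (i) is the case $E=2$ of Theorem~\ref{thm:Alt}. In (ii) we have $N=7$. Since
$\ell$ is prime to $6$ and $p\not\equiv1\pmod7$, the number $p^\ell-1$ is prime to
$7$. Thus~\eqref{eq:ell} holds, $m=1$, and $\Gamma=\Gal(k/\F_p)$. The cyclic shift
of coordinates commutes with $\Gamma$, so the action of $G$ on $\Omega$ extends to
$\langle\sigma\rangle\ltimes G$. As $\sigma$ has order $3$, the image is still
$\Alt(\Omega)$.
\end{proof}

\end{document}
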